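# Logarithmic terms in Atiyah–Patodi–Singer trace expansions by reduction to the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat trace of a first-order elliptic problem with a spectral boundary condition has an expansion in powers and log-powers. Grubb proved that the first log-coefficients are stable under tangential perturbations vanishing at the boundary. She also proved that all of them vanish in odd dimensions for commuting perturbations of the product case. We give a short common proof of these results. The log-coefficients are shown to be the noncommutative residues of the terms of one formal series, obtained from an ordinary differential equation in the normal variable. Both results then follow by a few lines of algebra.

## Introduction

Consider an elliptic first-order differential operator $D:C^\infty(E_1)\to C^\infty(E_2)$ between Hermitian bundles on a compact $n$-manifold $X$ with boundary $X'$. Impose a well-posed condition $\Pi(u|_{X'})=0$, where $\Pi$ is an orthogonal pseudodifferential projection. Call the realization $D_\Pi$, and put $\Delta_B=D_\Pi^*D_\Pi$. For a morphism $\varphi$,

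$$\operatorname{Tr}(\varphi e^{-t\Delta_B})\sim\sum_{k\ge -n}a_kt^{k/2}+\sum_{k\ge0}a_k't^{k/2}\log t,\qquad t\to0+.\tag{0.1}$$

This is due to Grubb and Seeley [GS95] for the condition of Atiyah, Patodi and Singer, and to Grubb [G99] in general. In the product case, where $D=\sigma(\partial_{x_n}+A)$ near $X'$ and $\Pi=\Pi_\ge(A)$, there are no logarithms when $n$ is odd [GS96]. The two principal results of Grubb's paper [G03] go beyond that case:

1) If $D$ is changed near $X'$ by $x_n^lP$, with $P$ tangential of first order, then for $k\le l$ the coefficient $a_k'$ is unchanged and $a_k$ changes by a local term. ([G03, Theorem 3.5]; Section 4 below.)

2) If the product case is perturbed by tangential operators commuting with $A$, and $n$ is odd, then every $a_k'$ is zero. ([G03, Theorem 5.3]; Section 5 below.)

We prove both in their original generality: for resolvent traces, heat traces and zeta functions, and with any differential operator $F$ in place of $\varphi$.

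The proofs in [G03] use a doubled system and the weakly polyhomogeneous calculus of Poisson, trace and singular Green operators from [G01]. Result 2) requires in addition result 1), a Neumann series on a half-cylinder with control of its remainders, and an explicit analysis of the terms of that series. None of this is needed here. In particular, the symbol-kernel classes recorded in [G03, Theorem 3.5] on the way to the trace assertions do not occur.

Instead, let $K$ be the Poisson operator and $\Lambda$ the Dirichlet-to-Neumann operator of $D^*D+\mu^2$. By Krein's formula, the logarithms come from the boundary operator
$$(\Pi^\perp\Lambda\Pi^\perp)^{-1}K^*FK,\qquad \Pi^\perp=I-\Pi.$$
They depend only on its formal expansion in $1/\mu$, which can be found by letting it act on a fixed smooth section. The expansions $\hat\Lambda$ of $\Lambda$ and $\hat M$ of $K^*FK$ have differential operators as coefficients. In case 1), their first $l+1$ terms do not change. In case 2), $\hat\Lambda$ commutes with $\Pi$, so the series is $\Pi^\perp\hat\Lambda^{-1}\hat M$, and its residues vanish by parity.

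The ingredients have precedents. The closest is [G03′], where the Dirichlet-to-Neumann operator is used for spectral boundary conditions under a commutation hypothesis on principal symbols, and the leading log-coefficient is identified as a residue. The symbols of Section 2 and Lemma 2.1 come from [GS95], with a weight as in [G01] and finite parts as in [L99], [G05]. Inverses of compressed families and their expansions at infinity are treated systematically by Seiler [Se22], [Se24]. We include short proofs of the two lemmas needed. Section 3 uses the boundary layer method of Vishik and Lyusternik [VL57], and the final parity observation is that of [GS96], [G03]. Our contribution is the reduction of 1) and 2) to identities between formal series.

Sections 1 and 2 transfer the trace to $X'$ and expand it. Section 3 gives the formula for the coefficients, proving (0.1) along the way.

## 1. Reduction to the boundary

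On a collar $X_c=X'\times[0,c[$ we identify the bundles isometrically with pull-backs from $X'$. The volume element is written $v(x)\,dx'dx_n$, with $v(x',0)=1$. A differential operator is *tangential* if it contains no $\partial_{x_n}$. On $X_c$,

$$D=\sigma(\partial_{x_n}+A_1),\qquad D^*=(-\partial_{x_n}+A_1')\sigma^*,\tag{1.1}$$

where $\sigma$ is an invertible morphism and $A_1,A_1'$ are tangential; all may depend on $x_n$. If $v=1$, then $A_1'=A_1^*$. We write $\gamma_0u=u|_{X'}$.

Let $d^0$ and $\pi^0$ be the principal symbols of $D$ and $\Pi$. Well-posedness means that for $\xi'\neq0$, $\pi^0(x',\xi')$ maps
$$N^+(x',\xi')=\{z(0)\mid d^0(x',0,\xi',D_{x_n})z=0,\ z\in L_2(\mathbb R_+)\}$$
bijectively onto the range of $\pi^0(x',\xi')$. The domain of $D_\Pi$ is then $\mathcal V=\{u\in H^1\mid\Pi\gamma_0u=0\}$, and Seeley's elliptic estimate holds ([S69′]; see also [G99]):

$$\|u\|_1\le C(\|Du\|_0+\|u\|_0),\qquad u\in\mathcal V.\tag{1.2}$$

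Throughout, $F$ is a differential operator in $E_1$ of order $m$, and of order at most $m_0\le m$ in $\partial_{x_n}$ on $X_c$. One can always take $m_0=m$, and one can take $m_0=0$ when $F$ is tangential. We fix an integer $r>(n+m)/2$ and write
$$\lambda=-\mu^2,\qquad \mu=\omega/h,\qquad |\omega|=1,\quad\operatorname{Re}\omega>0,\quad 0<h\le1.$$
All estimates are locally uniform in $\omega$. A coefficient is *local* if it is obtained by integrating expressions determined, in local coordinates, by finitely many homogeneous symbol terms of the data and their derivatives.

We first recall the Dirichlet problem for $\Delta=D^*D$. Let $R_{\rm D}$ be its resolvent, and define $K=K(\lambda)$ by $(\Delta-\lambda)K=0$, $\gamma_0K=I$. Extend $\Delta$ to a nonnegative elliptic differential operator on a closed manifold containing $X$. Let $Q$ be the resolvent of the extension and $Q_+$ its truncation to $X$. Then

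$$R_{\rm D}=Q_+-K\gamma_0Q_+,\qquad\partial_\lambda K=R_{\rm D}K,\qquad\partial_\lambda R_{\rm D}=R_{\rm D}^2,\qquad \partial_\lambda Q=Q^2.\tag{1.3}$$

A family of pseudodifferential operators is *strongly polyhomogeneous* of order $s$ if it is classical with $\tau=|\mu|$ as an extra covariable. That is, its local symbols satisfy
$$\partial_x^\beta\partial_{\xi,\tau}^\alpha\Big(q-\sum_{j<J}q_j\Big)=O(|(\xi,\tau)|^{s-J-|\alpha|}),\qquad\tau\ge1,$$
with $q_j$ smooth and homogeneous of degree $s-j$ in $(\xi,\tau)\ne0$, $\tau\geq0$. In dimension $d<-s$, termwise integration expands the trace in the powers $h^{j-d-s}$, with local coefficients.

We quote the following from the classical theory of parameter-elliptic differential boundary problems; see [S69] and [G96, Chapters 2–3, regularity $+\infty$]. It does not involve $\Pi$.

**Proposition 1.1.** (i) *$FQ^r$ is strongly polyhomogeneous of order $m-2r$. Its $j$th symbol term is locally determined and has parity $(-1)^{m-j}$ in $\xi$.*

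(ii) *Let $B$ be a product of differential operators and of factors $R_{\rm D}$ and $(Q^a)_+$, the latter counted with orders $-2$ and $-2a$. If the total order is $s$, then $\gamma_0BK$ is strongly polyhomogeneous of order $s$ on $X'$. Its principal symbol is the corresponding composition for the model problem on $\mathbb R_+$. Its $j$th term is determined by finitely many derivatives at $X'$ of $v$ and of the coefficients of $D$ and the differential factors, with at most $j$ differentiations in $x_n$.*

Put $\nu=-\sigma^*\gamma_0D$. Green's formula reads

$$\mathfrak a(u,w):=(Du,Dw)+\mu^2(u,w)=((\Delta-\lambda)u,w)+(\nu u,\gamma_0w)_{X'}.\tag{1.4}$$

For $u=R_{\rm D}f$ and $w=K(\bar\lambda)\psi$ the left side is zero. Hence $K':=K(\bar\lambda)^*=-\nu R_{\rm D}$. Define
$$\Lambda=\nu K,\qquad M=K'FK,\qquad M_{\rm D}=\gamma_0Q_+FK.$$
By Proposition 1.1 these families are strongly polyhomogeneous of orders $1$, $m-1$ and $m-2$. By (1.3), the proposition also covers their $\lambda$-derivatives, each derivative lowering the order by 2.

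**Lemma 1.2.** *The operator $W=\Pi^\perp\Lambda\Pi^\perp$ is invertible from $\Pi^\perp H^{1/2}$ to $\Pi^\perp H^{-1/2}$. Its inverse $S$, extended by zero on the range of $\Pi$, has $L_2$ operator norm $O(h)$, and*

$$R_\lambda:=(\Delta_B-\lambda)^{-1}=R_{\rm D}+KSK'.\tag{1.5}$$

*Proof.* Let $\Pi\phi=0$ and $u=K\phi$. By (1.4), (1.2), the trace theorem and the inequality $\|\gamma_0u\|_0^2\le C\|u\|_1\|u\|_0$,

$$\operatorname{Re}\big(\bar\omega(\Lambda\phi,\phi)\big)=(\operatorname{Re}\omega)\big(\|Du\|_0^2+|\mu|^2\|u\|_0^2\big)\ge c\big(\|\phi\|_{1/2}^2+h^{-1}\|\phi\|_0^2\big).\tag{1.6}$$

The Lax–Milgram lemma gives $S$ and its bound. For $f\in L_2$, the section $u=R_{\rm D}f+KSK'f$ lies in $\mathcal V$. Since $\Pi^\perp\Lambda S=\Pi^\perp$, we have for all $w\in\mathcal V$
$$\mathfrak a(u,w)=(f,w)+(-K'f+\Lambda SK'f,\gamma_0w)_{X'}=(f,w).$$
Thus $u=R_\lambda f$. ∎

## 2. Parameter-dependent operators on the boundary

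In this section $x,\xi$ are variables on $X'$, $n'=n-1$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\Sigma^{a,s}$ consist of the symbols with

$$|\partial_x^\beta\partial_\xi^\alpha\partial_h^ip(x,\xi,h)|\le C_{\alpha\beta i}\langle\xi\rangle^{a+i-|\alpha|}\langle h\xi\rangle^s.\tag{2.1}$$

Call $p$ polyhomogeneous if $p\sim\sum_jp_j$, where $p_j\in\Sigma^{a-j,s}$ and $p_j(x,t\xi,h/t)=t^{a-j}p_j(x,\xi,h)$ for $t,|\xi|\ge1$.

The weight satisfies $\langle h(\xi+\eta)\rangle^s\le C\langle h\xi\rangle^s\langle\eta\rangle^{|s|}$ uniformly in $h$. So the usual rules for composition, coordinate changes and asymptotic summation apply, with Leibniz' formula for the $h$-derivatives (cf. [GS95, Section 1]). Both indices add under composition. For every $s$, the operators with $a=-\infty$ are those whose kernels have bounded derivatives of all orders, also in $h$. We call them *negligible*.

Let $\mathcal W^s$ be the space of families $T$ on $X'$ such that $h^sT$ has polyhomogeneous symbols in $\Sigma^{0,s}$. Then $\mathcal W^s\mathcal W^{s'}\subset\mathcal W^{s+s'}$ and $\Pi\in\mathcal W^0$.

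Strongly polyhomogeneous families of order $s$ belong to $\mathcal W^s$. Indeed,
$$h^sq_j(x,\xi,1/h)=h^jq_j(x,h\xi,1),$$
which lies in $\Sigma^{-j,s}$, as one sees by differentiating and using $h\le\langle h\xi\rangle/\langle\xi\rangle$. The same inequality gives the estimates of $\Sigma^{-J,s}$ for the $J$th remainder when $i\le J$. For larger $i$, expand further.

For $T\in\mathcal W^s$, Taylor's formula at $h=0$ and (2.1) give classical operators $T_k$ of order $k$ such that $h^{-J}(h^sT-\sum_{k<J}h^kT_k)$ is a bounded family of operators of order $J$. We define the *formal series*
$$\hat T=\sum_{k\ge0}h^{k-s}T_k.$$
It is characterized by $T\phi\sim\hat T\phi$ for each fixed smooth $\phi$. The map $T\mapsto\hat T$ respects products and $h$-derivatives.

Fix a partition of unity $\chi_i$ on $X'$, and cut-offs $\chi_i'$ supported in trivializing charts and equal to 1 near $\operatorname{supp}\chi_i$. For a classical operator $B$ of integer order, let $b^{(i)}$ be the symbol of $\chi_iB\chi_i'$. Expand
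$$\sum_i(2\pi)^{-n'}\iint_{|\xi|\le\rho}\operatorname{tr}b^{(i)}\,d\xi\,dx\qquad\text{as }\rho\to\infty.$$
The coefficient of $\log\rho$ is the noncommutative residue $\operatorname{res}B$. It is the integral over $|\xi|=1$ of the symbol term of degree $-n'$, so it is local. We denote the constant term by $\operatorname{fp}B$. (For $n=1$, $\operatorname{res}=0$ and $\operatorname{fp}=\operatorname{Tr}$.)

**Lemma 2.1.** *If $T\in\mathcal W^s$ and $s<-n'$, then*
$$\operatorname{Tr}T\sim\sum_{j\ge0}c_jh^{j-n'-s}+\sum_{k\ge0}\big(\operatorname{fp}T_k-\operatorname{res}T_k\,\log h\big)h^{k-s},$$
*where $c_j$ is determined by the $j$th homogeneous symbol term of $T$.*

*Proof.* Let $p\sim\sum p_j$ be the symbol of $h^s\chi_iT\chi_i'$. We suppress the fiber trace, the $x$-integration and the factor $(2\pi)^{-n'}$. By homogeneity,
$$\int_{|\eta|=1}p_j(\rho\eta,h)\,d\eta=\rho^{-j}f_j(h\rho)\qquad\text{for }\rho\ge1.$$
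By (2.1), $f_j$ is smooth on $[0,\infty[$ and $O(t^s)$ at infinity. If $\sum_kf_{jk}t^k$ is its Taylor series at 0, then
$$\int_{|\xi|\ge1}p_j\,d\xi=h^{j-n'}\int_h^\infty t^{n'-1-j}f_j(t)\,dt\sim \big(c_j-f_{j,j-n'}\log h\big)h^{j-n'}-\sum_{k\ne j-n'}\frac{f_{jk}\,h^k}{k-j+n'}.$$
Here $c_j$ depends only on $f_j$, and $f_{jk}=0$ for $k<0$. The number $f_{jk}$ is the integral over the sphere of the term of degree $k-j$ in the symbol of $\chi_iT_k\chi_i'$. This identifies the log-coefficients.

The rest, $p-1_{\{|\xi|\ge1\}}\sum_{j<J}p_j$, has $h$-derivatives up to order $L$ with integrable bounds when $J>L+n'$. Its Taylor expansion can therefore be integrated, with error $O(h^L)$. Adding $-\sum_{j<J,\,j\ne k+n'}f_{jk}/(k-j+n')$ to the resulting coefficient of $h^k$, and summing over the charts, gives $\operatorname{fp}T_k$. ∎

**Lemma 2.2.** *$\partial_\lambda^aS\in\mathcal W^{-1-2a}$ for $a\ge0$. The $j$th symbol term of $S$ is locally determined by the terms of index at most $j$ of $\Lambda$ and $\Pi$.*

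*Proof.* Let $\Lambda^0$ be the principal symbol of $\Lambda$, and let $z$ be the decaying solution of the model Dirichlet problem with $z(0)=w$. As in (1.6),
$$\operatorname{Re}\big(\bar\omega(\Lambda^0w,w)\big)=(\operatorname{Re}\omega)\big(\|d^0z\|^2+\tau^2\|z\|^2\big).$$
Write $\xi=\rho\eta$ and consider the compact set where
$$|\eta|=|w|=1,\qquad \pi^0(x,\eta)w=0,\qquad\rho,\tau\ge0,\qquad\rho^2+\tau^2=1.$$
The right side is positive there. This is clear for $\tau>0$, and for $\tau=0$ it holds because $w\notin N^+(x,\eta)$. By homogeneity,
$$b=(1-\pi^0)h\Lambda^0(1-\pi^0)+\langle h\xi\rangle\pi^0$$
is invertible, with $|b^{-1}|\le C\langle h\xi\rangle^{-1}$. Differentiation shows that $b^{-1}$, cut off near $\xi=0$, lies in $\Sigma^{0,-1}$.

Since $b$ commutes with $\pi^0$, the family $h\Pi^\perp\operatorname{OP}(b^{-1})\Pi^\perp$ inverts $W$ on the range of $\Pi^\perp$, on both sides, modulo $\Sigma^{-1,0}$. The usual parametrix construction now gives $V=\Pi^\perp V\Pi^\perp\in\mathcal W^{-1}$ such that $Z=\Pi^\perp-WV$ and $Z'=\Pi^\perp-VW$ are negligible. The symbol terms of $V$ have the stated dependence, and

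$$S=V+VZ+Z'SZ.\tag{2.2}$$

Put $S'=h^{-1}S$. It is uniformly bounded in $L_2$ by Lemma 1.2, hence in every $H^t$ by (2.2). Repeated use of $\partial_hS'=-S'\,\partial_h(h\Lambda)\,S'$ shows that $\partial_h^iS'$ is uniformly bounded from $H^{t+2i}$ to $H^t$. So $Z'S'Z$ is negligible, and $S\in\mathcal W^{-1}$. For $a>0$, use $\partial_\lambda S=-S(\partial_\lambda\Lambda)S$. ∎

## 3. The log-coefficients as residues

We compute $\hat\Lambda$ and $\hat M$. From now on, formal series refer to the ray $\omega=1$.

For a differential operator $B$ on $X_c$, let $B^\sharp$ be the formal series in $h$ obtained by substituting $x_n=hy$ and Taylor expanding the coefficients. By (1.1),

$$hD^\sharp=\sigma^\sharp(\partial_y+hA_1^\sharp),\qquad 1+h^2\Delta^\sharp=\sum_{i\ge0}h^iL_i,\qquad L_0=1-g\partial_y^2,\tag{3.1}$$

where $g=\sigma^*\sigma|_{X'}>0$. The equation $(1+h^2\Delta^\sharp)U=0$, with $U|_{y=0}=I$, has the formal solution $U=\sum h^jU_j(y)$ given by

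$$U_0=e^{-yg^{-1/2}};\qquad L_0U_j=-\sum_{i=1}^jL_iU_{j-i},\quad U_j(0)=0\quad(j\ge1).\tag{3.2}$$

Here $L_0$ is inverted by its Green's function $\frac12g^{-1/2}\big(e^{-|y-y'|g^{-1/2}}-e^{-(y+y')g^{-1/2}}\big)$. By induction, each $U_j(y)$ is a *differential* operator on $X'$, whose coefficients and their derivatives decrease rapidly in $y$.

**Lemma 3.1.** *We have*

$$\hat\Lambda=-\sigma^*D^\sharp U\big|_{y=0},\qquad\hat M=h\int_0^\infty U^*(vF)^\sharp U\,dy.\tag{3.3}$$

*In particular, $h\hat\Lambda=g^{1/2}+O(h)$ and $h^{m_0-1}\hat M$ are power series in $h$ whose coefficients are differential operators.*

*Proof.* Fix a smooth $\phi$, and a cut-off $\chi(x_n)$ supported in $X_c$ and equal to 1 near $X'$. Put
$$u_J=\chi\sum_{j<J}h^jU_j(x_n/h)\phi.$$
Then $\gamma_0u_J=\phi$, and (3.2) gives $(\Delta+h^{-2})u_J=O(h^{J-2-t})$ in $H^t$ for even integers $t\ge0$. The norm of $R_{\rm D}$ in $H^t$ is $O(h^{-t})$, by its $L_2$ bound and elliptic regularity. Hence
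$$K\phi-u_J=-R_{\rm D}(\Delta+h^{-2})u_J=O(h^{J-2-2t})\quad\text{in }H^t.$$
As $J$ is arbitrary, insertion in $\Lambda\phi=\nu K\phi$ and $(M\phi,\psi)=(FK\phi,K\psi)$ gives (3.3). ∎

By Lemma 2.2,
$$T:=\tfrac1{(r-1)!}\,\partial_\lambda^{r-1}(SM)\in\mathcal W^{m-2r}.$$
Since $\partial_\lambda=\frac12h^3\partial_h$ on our ray,

$$\hat T=\tfrac1{(r-1)!}\big(\tfrac12h^3\partial_h\big)^{r-1}(\hat S\hat M)=\sum_kh^{k-m+2r}T_k.\tag{3.4}$$

As $\hat S\hat M=O(h^{2-m_0})$, we have $T_k=0$ for $k<m-m_0$.

**Theorem 3.2.** *$FR_\lambda^r$ is of trace class, and for $\lambda\to\infty$ in closed subsectors of $\mathbb C\setminus[0,\infty[$,*

$$\operatorname{Tr}(FR_\lambda^r)\sim\sum_{k\ge-n}\big(\tilde a_k+\tilde a_k'\log(-\lambda)\big)(-\lambda)^{\frac{m-k}2-r},\tag{3.5}$$

$$\tilde a_k'=\tfrac12\operatorname{res}T_k,\qquad\tilde a_k=\alpha_k+\beta_k+\operatorname{fp}T_k.\tag{3.6}$$

*The $\alpha_k$ are the coefficients of $\operatorname{Tr}(FQ^r)_+$. They are local and vanish for $k+n-m$ odd. The $\beta_k$ are local boundary terms involving at most $k+n-1$ normal derivatives of $v$ and of the coefficients of $D$ and $F$, and $\beta_{-n}=0$.*

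*Proof.* By (1.3) and (1.5), $R_\lambda=Q_++KY$ with $Y=SK'-\gamma_0Q_+$. Apply $F\partial_\lambda^{r-1}/(r-1)!$. For $a+b=r-1$, the operator $\partial_\lambda^bY$ maps $L_2(X)$ to $H^{2b+3/2}(X')$, and $F\partial_\lambda^aK$ maps that space to $H^{2r-m}(X)$. The embedding of $H^{2r-m}(X)$ in $L_2(X)$ is of trace class. So we may permute the two factors under the trace, obtaining
$$\operatorname{Tr}_X(FR_\lambda^r)=\operatorname{Tr}_X(FQ^r)_+-\tfrac1{(r-1)!}\operatorname{Tr}_{X'}\partial_\lambda^{r-1}M_{\rm D}+\operatorname{Tr}_{X'}T.$$

The first two terms on the right have local expansions in pure powers, by Proposition 1.1. Lemma 2.1 applies to the third. The $j$th interior symbol term contributes to $\alpha_{j-n}$, and its integral is zero when $m-j$ is odd. The $j$th boundary symbol terms contribute to $\beta_{j-n+1}$, and their dependence on the data is given by Proposition 1.1 and Lemma 2.2. As $-\log h=\frac12\log(-\lambda)$ for $\omega=1$, the theorem holds on that ray.

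On the other rays we obtain, locally uniformly, an expansion in terms $c(\omega)\mu^a(\log\mu)^e$ with $e=0,1$. The trace is a holomorphic function $f(\mu)$. Its leading coefficient is the locally uniform limit of $f(t\mu)(t\mu)^{-a}(\log t\mu)^{-e}$ as $t\to\infty$. This limit is holomorphic in $\mu$ and constant on rays, hence constant. Subtracting the leading term and repeating, we find that no coefficient depends on $\omega$. ∎

**Corollary 3.3.** *Put $z_k=r+(k-m)/2$, which is positive for $k\ge-n$, and*

$$a_k'=-\frac{\Gamma(r)}{\Gamma(z_k)}\tilde a_k',\qquad a_k=\frac{\Gamma(r)}{\Gamma(z_k)}\Big(\tilde a_k+\frac{\Gamma'(z_k)}{\Gamma(z_k)}\tilde a_k'\Big).\tag{3.7}$$

*Then*

$$\operatorname{Tr}(Fe^{-t\Delta_B})\sim\sum_{k\ge-n}(a_k+a_k'\log t)\,t^{\frac{k-m}2},\tag{3.8}$$

$$\Gamma(s)\operatorname{Tr}(F\Delta_B^{-s})\sim\sum_{k\ge-n}\Big(\frac{a_k}{s+\frac{k-m}2}-\frac{a_k'}{(s+\frac{k-m}2)^2}\Big)-\frac{\operatorname{Tr}(F\Pi_0(\Delta_B))}s.\tag{3.9}$$

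*Here (3.9) lists the singular parts of the meromorphic continuation. The operator $\Pi_0$ is the orthogonal projection onto the nullspace, where the powers are taken to be zero.*

*Proof.* This is the usual transition (cf. [GS96]). Insert (3.5) in
$$e^{-t\Delta_B}=\Gamma(r)\,t^{1-r}\frac i{2\pi}\int e^{-t\lambda}R_\lambda^r\,d\lambda,$$
where the contour encircles $[0,\infty[$ and ends in the rays $\arg\lambda=\pm\pi/4$. Hankel's formula $\frac i{2\pi}\int e^{-t\lambda}(-\lambda)^{-z}d\lambda=t^{z-1}/\Gamma(z)$ and its $z$-derivative give (3.8). The Mellin transform of $\operatorname{Tr}F(e^{-t\Delta_B}-\Pi_0(\Delta_B))$ gives (3.9). ∎

## 4. Stability under tangential perturbations

**Theorem 4.1.** *Let $\Pi$ be well-posed for two first-order elliptic operators $D_1$ and $D_2$. Assume that $D_2-D_1=x_n^lP$ on $X_c$, with $l\ge0$ and $P$ tangential of order at most 1. Put $k_0=m-m_0+l+1$, so that $k_0=l+1$ for general $F$ and $k_0=m+l+1$ for tangential $F$. Then*
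$$\operatorname{Tr}F(R_{2,\lambda}^r-R_{1,\lambda}^r)\sim\sum_{-n\le k<k_0}\tilde c_k(-\lambda)^{\frac{m-k}2-r}+\sum_{k\ge k_0}\big(\tilde c_k'\log(-\lambda)+\tilde c_k''\big)(-\lambda)^{\frac{m-k}2-r},$$
*where the $\tilde c_k$ and $\tilde c_k'$ are local. For $k\le l-n$, only the interior part $(F(Q_2^r-Q_1^r))_+$ contributes, and then $\tilde c_k=0$ if $k+n-m$ is odd. The same assertions hold for the differences of the coefficients in (3.8) and (3.9).*

*Proof.* Since $P$ and $P^*$ are tangential, the series $hD^\sharp$ and $h(D^*)^\sharp$ are the same for the two operators modulo $h^{l+1}$. By (3.2) and (3.3), so are $U$, $h\hat\Lambda$ and $h^{m_0-1}\hat M$. The identity
$$S_2-S_1=-S_2(\Lambda_2-\Lambda_1)S_1$$
gives the same for $h^{-1}\hat S$. Hence $\hat S_2\hat M_2-\hat S_1\hat M_1=O(h^{l+3-m_0})$, and by (3.4) the two problems have *the same operators $T_k$ for $k<k_0$*.

For these $k$, the terms $\operatorname{res}T_k$ and $\operatorname{fp}T_k$ in (3.6) cancel, leaving the difference of the local terms $\alpha_k+\beta_k$. For $k\le l-n$ the $\beta_k$ cancel too, since they involve fewer than $l$ normal derivatives. All the $\tilde c_k'$ are residues, hence local. The last assertion follows from (3.7). ∎

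**Remark 4.2.** The proof also applies when $F$ is replaced by $F\psi D_i$ in the $i$th problem, with $\psi:E_2\to E_1$ a morphism. Both $m$ and $m_0$ increase by 1, and the series $h^{m_0+1}(F\psi D_i)^\sharp$ agree modulo $h^{l+1}$. This gives the stability of the eta expansions in [G03, Theorem 3.11].

## 5. The commuting case

We now take the setting of [G03, Sections 4–5]. On $X_c$ the product measure is used, $\sigma$ is unitary and independent of $x_n$, and

$$D=\sigma(\partial_{x_n}+A+P_0+x_nP_1(x_n)).\tag{5.1}$$

Here $A$ is a selfadjoint elliptic first-order differential operator on $X'$, $P_0$ is a morphism on $X'$, and $P_1$ is tangential of order at most 1. The projection is the nonnegative spectral projection $\Pi=\Pi_\ge(A)$, which is well-posed.

**Theorem 5.1.** *Assume that $P_0$ and all Taylor coefficients of $P_1$ at $x_n=0$ commute with $A$, and that $n$ is odd. Then, for every differential operator $F$,*
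$$\tilde a_k'=a_k'=0\quad\text{for all }k.$$
*Thus (3.5) and (3.8) contain no logarithms, and (3.9) has no double poles. The coefficients $\tilde a_k$ and $a_k$ are local for $k<0$, and for $k<m$ if $F$ is tangential. If $m$ is odd, then $\tilde a_{-n}=a_{-n}=0$.*

*Proof.* Let $\mathcal C$ be the algebra of differential operators on $X'$ that commute with $\Pi$. It is closed under adjoints. An operator commuting with $A$ preserves the eigenspaces of $A$, so the Taylor coefficients of $A_1=A+P_0+x_nP_1$ lie in $\mathcal C$.

We have $g=1$, $\Delta=(-\partial_{x_n}+A_1^*)(\partial_{x_n}+A_1)$ and $\nu=-\gamma_0(\partial_{x_n}+A_1)$. By (3.2), every $U_j(y)$ lies in $\mathcal C$. By (3.3), $h\hat\Lambda=I+O(h)$ is then a power series over $\mathcal C$, and hence has a formal inverse over $\mathcal C$. From $S=S\Pi^\perp$ and $S\Lambda\Pi^\perp=\Pi^\perp$ we get
$$\hat S\hat\Lambda=\hat S\Pi^\perp\hat\Lambda=\hat S\hat\Lambda\Pi^\perp=\Pi^\perp,\qquad\text{so}\qquad\hat S\hat M=\Pi^\perp\hat\Lambda^{-1}\hat M.$$
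By Lemma 3.1 and (3.4), $T_k=\Pi^\perp B_k$ for a differential operator $B_k$.

Put $G=(A^2+\Pi_0(A))^{-1/2}$, so that $\Pi^\perp=\frac12(I-AG-\Pi_0(A))$. The residue vanishes on differential and on smoothing operators, so (3.6) gives

$$\tilde a_k'=-\tfrac14\operatorname{res}(AGB_k).\tag{5.2}$$

By Seeley's formula [S67], the symbol term of $G$ of degree $-1-j$ is a Cauchy integral of $\lambda^{-1/2}$ times the $j$th term of the resolvent symbol of $A^2$. The latter has parity $(-1)^j$ in $\xi'$. So the term of degree $i$ in the symbol of $G$ has parity $(-1)^{i+1}$. By the composition formula, this property is preserved under multiplication by differential operators on either side.

For odd $n$, the term of degree $1-n$ in the symbol of $AGB_k$ is therefore odd in $\xi'$, and its integral over the sphere is zero. Hence $\tilde a_k'=0$. The other assertions follow from Theorem 3.2 and (3.7), since $T_k=0$ for $k<m-m_0$. ∎

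**Remark 5.2.** Replacing $F$ by $F\psi D$ gives the eta expansions of [G03, Corollary 5.4]. The proof used only that the Taylor coefficients of the perturbation commute with $\Pi_\ge(A)$, so the theorem holds under that weaker hypothesis. Formula (5.2) is valid for even $n$ as well.
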